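# The $k$ Best Assignments and Perfect Matchings in Near-Quadratic Time per Solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of finding the $k$ perfect matchings of least weight in a graph with $n$ vertices, $m$ edges and real edge weights. For bipartite graphs this is Murty's ranked assignment problem. Known algorithms spend about one all-pairs shortest paths computation on each solution, as in the $O(kn^3)$ bound of Chegireddy and Hamacher from 1987. We present two deterministic algorithms that reduce the cost per solution to $O(n^2\log n)$, in general graphs as well as bipartite ones.

Our basic algorithm lists the perfect matchings whose weight is below a given bound. Our main algorithm needs no such bound and finds the $k$ best in $O(mn+kn^2\log n)$ time. In particular, the $n/\log n$ best assignments can be found in $O(n^3)$ time, the time the Hungarian method takes to find one. The method resembles the dynamic shortest paths algorithms of Pontecorvi and Ramachandran in two respects: measuring work by the edges that lie on good solutions, and dividing it among logarithmically many levels of graphs obtained by deletions.

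## 1 Introduction

Given an undirected graph $G=(V,E)$ with a real weight on each edge, the *$k$ best perfect matchings* problem asks for $k$ distinct perfect matchings, in nondecreasing order of weight, such that no other perfect matching is lighter than any of them. If $G$ has fewer than $k$ perfect matchings, all are reported. We write $n=|V|$ and $m=|E|$.

Murty [14] solved the bipartite case in $O(kn^4)$ time, and Lawler [12] turned his method into a general scheme for ranking solutions. Chegireddy and Hamacher [2] obtained $O(kn^3)$ time for general graphs. Later algorithms [13, 15, 16] are faster in practice but have the same worst-case bound.

All of these methods find a second best matching in a new subproblem for each solution they report. That task is at least as hard as finding a minimum weight cycle in a digraph. To our knowledge, it has remained open whether a cost of this order must be paid $k$ times. In this paper we show that it need not be.

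**Ranked Assignments.** The assignment problem asks for a minimum weight perfect matching in a complete bipartite graph. Its ranked version is among the standard problems of $k$-best enumeration [7]. It is used when a solution must satisfy side conditions that the weights do not express. It is also the central step of multiple hypothesis tracking, where each assignment is one way to associate measurements with targets [3, 13].

Table I summarizes the bounds. The two starred rows come from substituting faster subroutines into the earlier methods.

| Paper | Time | Graphs | Weights |
|---|---|---|---|
| Murty [14] | $O(kn^4)$ | bipartite | real |
| Chegireddy and Hamacher [2] | $O(kn^3)$ | general | real |
| [13, 15, 16] | $O(kn^3)$ | bipartite | real |
| \* with [8, 9] | $O(k(mn+n^2\log n))$ | general | real |
| \* with [1, 10] | $O(kn^{2.9931})$ | bipartite | integers of size $n^{O(1)}$ |
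| **This paper** | $O(mn+kn^2\log n)$ | general | real |
| **This paper** | $O(n^{2.9931}+kn^2\log n)$ | bipartite | integers of size $n^{O(1)}$ |

*Table I: Bounds for the $k$ best perfect matchings.*

**Our Results.** We present two algorithms, LIST (basic) and RANK. Both are deterministic. They apply only addition, subtraction, halving and comparison to weights, each at unit cost.

**Theorem 1.** *Let $G$ be a graph with $n$ vertices, $m$ edges and real edge weights. Then,*

1. *given $L$, algorithm LIST outputs the $K$ perfect matchings of weight at most $L$ in $O(mn+(K+1)n^2\log n)$ time, using space polynomial in $n$;*
2. *given $k$, algorithm RANK finds the $k$ best perfect matchings in $O(mn+kn^2\log n)$ time and $O(m+kn)$ space.*

The value of $k$ need not be known in advance, and the time can be spread evenly over the output.

**Theorem 2.** *After $O(mn+n^2\log n)$ preprocessing time, the perfect matchings of $G$ can be listed in nondecreasing order of weight with worst-case delay $O(n^2\log n)$.*

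In the bipartite case the preprocessing consists of one optimal assignment and one all-pairs shortest paths (APSP) computation. It can therefore use the recent truly subcubic algorithms for APSP.

**Corollary 1.** *For an $n\times n$ matrix of integer costs of absolute value $n^{O(1)}$, the $k$ best assignments can be found deterministically in $O(n^{2.9931}+kn^2\log n)$ time.*

**Discussion of the Bounds.** On dense graphs, each further solution now costs only a logarithmic factor more than reading the input. This is a saving of $n/\log n$ over [2].

The additive term cannot be less than the cost of finding a minimum weight cycle, even for $k=2$ (Observation 1). We do not prove that the cost per solution is optimal. For $m=O(n\log n)$ our bound equals the known one.

**Overview of the Paper.** Section 2 reduces the ranking of matchings that are not perfect to our problem. Section 3 reviews the earlier methods that ours draws on or resembles, and introduces edge profiles. Section 4 presents LIST. Section 5 presents RANK and proves it correct, and Section 6 bounds its running time. Section 7 concludes. The computation of profiles in non-bipartite graphs is in the Appendix.

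## 2 Ranking Matchings That Are Not Perfect

We allow each vertex of $G$ to carry one weighted loop, and otherwise $G$ is simple. A *perfect matching* is then a set of edges and loops that covers each vertex exactly once. A loop counts as one edge and adds one to the degree of its vertex, so every degree is at most $n$.

Choosing the loop at $v$ represents leaving $v$ unmatched. Our theorems therefore cover the following problems.

- **Maximum weight matchings of any size.** Negate the weights and put a loop of weight zero at every vertex.
- **Rectangular assignments.** Put a loop of weight zero at each vertex of the larger side.
- **Assignments with penalties for unmatched vertices**, as used in tracking. Let the weight of each loop be the penalty.

In each case the solutions correspond one to one with the perfect matchings of the new graph. From here on, *matching* means perfect matching in this sense, except in the Appendix. We assume $n\ge2$.

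## 3 Background

### 3.1 The Partition Method

The methods of [2, 12, 14] partition the unreported matchings into subproblems by requiring some edges and forbidding others. Each reported matching creates new subproblems, whose candidates are found by up to $n$ shortest path searches. The following well-known observation explains why this step is expensive.

**Observation 1.** *Finding a minimum weight cycle in a digraph with positive arc lengths reduces in linear time to finding the two best matchings in a bipartite graph.*

*Proof.* Take two copies $x,x'$ of each vertex, joined by an edge of weight zero. For each arc $(x,y)$, add an edge $xy'$ whose weight is the length of the arc. Matchings correspond to sets of vertex-disjoint cycles. The best is the empty set, and the second best is a minimum weight cycle. ∎

We will also solve such a problem once per solution. The gain comes from making almost all of these instances sparse.

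### 3.2 Tuples and Level Graphs

Pontecorvi and Ramachandran [17] maintain all shortest paths between all pairs of vertices under vertex updates. They build on the work of Demetrescu and Italiano [4] and Thorup [20]. Two ideas in their method have parallels in ours.

The first idea concerns large families of optimal solutions. There can be exponentially many shortest paths, so they are grouped into *tuples* according to their end edges. The cost is then bounded through $\nu^*$, the number of edges that lie on shortest paths through a vertex, and not through $m$ or the number of paths. A related parameter appears in [11].

The second idea is the schedule of work. There are $O(\log n)$ *level graphs*, each of which only undergoes deletions. Building level $j$ costs about $2^j$ vertex updates and happens about once in $2^j$ steps, so all levels cost the same in total.

We group matchings according to their edge at a vertex, and keep only the edges that lie on sufficiently light matchings. The largest number $\Delta$ of such edges at a vertex plays the role of $\nu^*$. Our main observation is that $\Delta$ bounds two quantities. The graph has at most $n\Delta$ edges, which limits the cost of a subproblem. The subproblem also has at least $\Delta$ light matchings, which pay for that cost. Our levels let us use this observation without knowing in advance which matchings are light enough.

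Discarding edges that no good solution uses is an old technique. Eppstein [6] uses it to rank spanning trees, and Uno [21] combines it with balanced branching to enumerate unweighted matchings. Régin [18] and Sellmann [19] compute the profiles defined next, in the bipartite case, to filter cost constraints.

### 3.3 Edge Profiles

All subgraphs below have vertex set $V$. Let $\mathcal M(H)$ be the set of matchings of a subgraph $H$, and let $\Delta(H)$ be its maximum degree.

**Definition 1.** The *value* of an edge $e$ of $H$ is
$$\phi_H(e)=\min\{w(M): M\in\mathcal M(H),\ e\in M\},$$
which is $\infty$ if no matching contains $e$. A matching attaining this minimum is a *witness* for $e$. The function $\phi_H$ is the *profile* of $H$.

**Lemma 1.** *Let $H$ have $m'$ edges.*

*(a) Its profile can be computed in $O(n(m'+n\log n))$ time and $O(m'+n)$ space.*

*(b) After this computation, witnesses for any set of edges of finite value at a given vertex can be found in $O(n^2)$ time.*

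*Proof.* Here we treat bipartite graphs without loops. The Appendix treats the general case.

Compute a minimum weight matching $N$ by the Hungarian method, in $O(n(m'+n\log n))$ time [8]. If there is none, all values are infinite.

For a right vertex $b$, let $\bar b$ be its mate in $N$. The *exchange digraph* has the left vertices as its nodes. For each edge $ab\notin N$ it has an arc $(a,\bar b)$ of length $w(ab)-w(\bar b b)$. Matchings correspond to sets of vertex-disjoint cycles in this digraph, and the weight of a matching is $w(N)$ plus the total length of its cycles.

Since $N$ is optimal, no cycle is negative. Hence edges of $N$ have value $w(N)$, and for $ab\notin N$,
$$\phi_H(ab)=w(N)+w(ab)-w(\bar b b)+\operatorname{dist}(\bar b,a).\tag{1}$$
A witness is obtained from a shortest cycle through the arc $(a,\bar b)$.

The dual variables of the Hungarian method give potentials that make all arc lengths nonnegative. One run of Dijkstra's algorithm into $a$ then gives the values of all edges at $a$, and one run out of $\bar b$ gives those at $b$. Each run takes $O(m'+n\log n)$ time, and each witness is read from its tree in $O(n)$ time. ∎

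We change subgraphs by two operations. To *prune $H$ at $\theta$* is to delete every edge $e$ with $\phi_H(e)\ge\theta$.

**Lemma 2.** *Pruning $H$ at $\theta$ keeps every matching of $H$ of weight less than $\theta$, and does not change the value of any remaining edge. Likewise, deleting the edges of value greater than $L$ keeps every matching of weight at most $L$ and changes no remaining value.*

*Proof.* Every edge of a matching $M$ has value at most $w(M)$. This proves the claims about matchings. It also shows that the witnesses of the remaining edges survive. ∎

To *split $H$ at $v$*, we partition the edges at $v$ into two sets $A_1$ and $A_2$. For $i=1,2$, the graph $H_i$ is obtained from $H$ by deleting the edges at $v$ that are not in $A_i$.

**Lemma 3.** *After a split,*

1. *$\mathcal M(H)$ is the disjoint union of $\mathcal M(H_1)$ and $\mathcal M(H_2)$;*
2. *witnesses in $H$ for distinct edges of $A_i$ are distinct members of $\mathcal M(H_i)$;*
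3. *$\phi_{H_i}(e)\ge\phi_H(e)$ for every edge $e$ of $H_i$.*

*Proof.* A matching contains exactly one edge at $v$, which gives parts 1 and 2. Part 3 holds because $H_i\subseteq H$. ∎

## 4 Basic Algorithm LIST

In this section a bound $L$ is given, and a matching is *light* if its weight is at most $L$. We compute the profile of $G$ and delete the edges of value greater than $L$. If any edge remains, we call Algorithm 1 on the resulting graph.

> **Algorithm 1: LIST$(H)$**
>
> 1. If $\Delta(H)=1$, output the edge set of $H$ and return.
> 2. Choose a vertex $v$ of degree $\Delta(H)$. Split $H$ at $v$ into $H_1$ and $H_2$, using sets $A_1,A_2$ whose sizes differ by at most one.
> 3. For $i=1,2$: compute $\phi_{H_i}$, delete from $H_i$ the edges of value greater than $L$, and call LIST$(H_i)$.

**Lemma 4.** *In every call, $H$ has at least one edge, and each edge of $H$ lies in a light matching of $H$. The call outputs each light matching of $H$ exactly once and outputs nothing else. In Step 2, each of $H_1$ and $H_2$ has at least $\lfloor\Delta(H)/2\rfloor$ light matchings.*

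*Proof.* The first statement holds for the initial call by Lemma 2. Suppose it holds for $H$.

If $\Delta(H)=1$, then $H$ contains a light matching and has no other edge, so Step 1 is correct.

Otherwise every edge at $v$ has a light witness. By Lemma 3, $H_i$ has at least $|A_i|\ge\lfloor\Delta(H)/2\rfloor\ge1$ light matchings. By Lemma 2 they survive Step 3, and the first statement holds for both recursive calls. The claim about the output follows by induction from part 1 of Lemma 3. ∎

The recursion tree is thus a binary tree with $K$ leaves. It need not be balanced, but only few of its nodes can have a graph of large degree.

**Lemma 5.** *In a binary tree with $K$ leaves, at most $K/t$ nodes have at least $t$ leaves in each of their two subtrees.*

*Proof.* Call these nodes *large*. We show by induction that a tree with $p\ge1$ large nodes has at least $(p+1)t$ leaves.

If the root is not large, then one subtree has fewer than $t$ leaves and so has no large node. We apply induction to the other subtree.

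If the root is large, let its subtrees have $p_1$ and $p_2$ large nodes. They have at least $(p_1+1)t$ and $(p_2+1)t$ leaves, by induction or, when $p_i=0$, because the root is large. The total is at least $(p+1)t$. ∎

**Proof of Theorem 1, part 1.** The first profile takes $O(mn+n^2\log n)$ time.

Let $d\ge2$ be a power of two, and consider the calls with $d\le\Delta(H)<2d$. By Lemmas 4 and 5, there are at most $2K/d$ of them. Each works on a graph with $O(nd)$ edges, so by Lemma 1 it takes $O(n^2(d+\log n))$ time. Summing over the at most $\log_2 n$ values of $d$ gives
$$\sum_d O\!\left(Kn^2+\frac{Kn^2\log n}{d}\right)=O(Kn^2\log n).$$

Along any branch, a vertex is split at most $\lceil\log_2 n\rceil$ times. The recursion depth is therefore $O(n\log n)$, and the space is polynomial in $n$. ∎

## 5 Finding the $k$ Best Matchings: Algorithm RANK

To find the $k$ best matchings with LIST, we would need the weight of the $k$-th one. A binary search for that weight would make the running time depend on the size of the numbers.

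Instead we turn the count in the last proof into a budget. For each degree $d$ we allow about $2k/d$ splits, and we make them where degree $d$ is reached at the smallest weight. If the budget runs out, we have found $k$ matchings, and their weights give a bound at which we can safely prune.

We assume $2\le k\le n^n$. This loses nothing, since $G$ has at most $n^n$ matchings.

### 5.1 Data Structures for Algorithm RANK

The algorithm maintains three objects:

- a collection of subgraphs called *pieces*, each stored with its profile;
- a bound $\theta$, initially $\infty$;
- a *pool* of explicitly stored matchings, initially empty.

A piece that loses all its edges is discarded.

**Invariant 1.**

1. *No matching belongs to two pieces, and every matching of $G$ of weight less than $\theta$ belongs to some piece.*
2. *Every edge of every piece has value less than $\theta$ in that piece.*
3. *If $\theta<\infty$, then the pool contains $k$ distinct matchings of weight at most $\theta$.*

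The levels are indexed by powers of two $d\ge2$. Within level $d$, the pieces are kept in a priority queue under the following key.

**Definition 2.** For a vertex $v$ of degree at least $d$ in $H$, let $\kappa_d(H,v)$ be the $d$-th smallest value among the edges at $v$. The *key* $\kappa_d(H)$ is the minimum of $\kappa_d(H,v)$ over all such vertices. It is $\infty$ if $\Delta(H)<d$.

### 5.2 The RANK Algorithm

Algorithm 2 processes the levels from the top down. Algorithm 3 processes one level, and each pass through its Steps 1–5 is a *round*.

> **Algorithm 2: RANK$(G,k)$**
>
> 1. Compute $\phi_G$. Let $G$, pruned at $\infty$, be the only piece.
> 2. Let $d_0$ be the least power of two with $d_0\ge\min(k,n)$.
> 3. For $d=d_0,\ d_0/2,\ \dots,\ 2$: call LEVEL$(d)$, then remove duplicates from the pool and keep only its $k$ lightest members.
> 4. Add the edge set of every piece to the pool. Output the $k$ lightest distinct members of the pool in order, or all of them if there are fewer.

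> **Algorithm 3: LEVEL$(d)$**
>
> For $j=0,1,2,\dots$:
>
> 1. If no piece has a finite key, return. Otherwise choose a piece $H$ of smallest key $\kappa=\kappa_d(H)$, and a vertex $v$ that attains this key.
> 2. Let $e_1,\dots,e_d$ be $d$ edges at $v$ of smallest value. Add a witness for each of them to the pool.
> 3. If $(j+2)d\ge2k$, then set $\theta\leftarrow\kappa$, prune every piece at $\theta$, and return.
> 4. Split $H$ at $v$, with $A_1=\{e_1,\dots,e_{d/2}\}$ and with $A_2$ the remaining edges at $v$.
> 5. Compute the profiles of $H_1$ and $H_2$, prune both at $\theta$, and let them replace $H$.

### 5.3 Correctness of RANK

**Lemma 6.** *Within one call to LEVEL, the keys chosen in Step 1 are nondecreasing.*

*Proof.* The graphs $H_1$ and $H_2$ are subgraphs of $H$. By Lemmas 2 and 3, the values of their edges are at least the values in $H$. So at any vertex that still has $d$ edges, the $d$-th smallest value has not decreased.

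Hence both new pieces have key at least $\kappa$. Every other piece has key at least $\kappa$ by the choice of $H$. ∎

**Lemma 7.** *If round $j$ reaches Step 3 with key $\kappa$, then the pool contains at least $(j+2)d/2$ distinct matchings of weight at most $\kappa$.*

*Proof.* A witness added in some round has weight at most the key of that round. By Lemma 6, all witnesses added in this call have weight at most $\kappa$.

For the purpose of counting, suppose that round $j$ also performs its split. The $j+1$ splits of the call are then the internal nodes of a forest of binary trees. The roots are those pieces, present at the start of the call, that have been split. This forest has at least $j+2$ leaves.

Consider each leaf as it was when its split created it, before pruning. Each side of that split received $d/2$ of the edges $e_1,\dots,e_d$ of its round. By part 2 of Lemma 3, the leaf contains $d/2$ distinct witnesses that were added to the pool.

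No matching belongs to two leaves. For leaves in different trees this follows from part 1 of Invariant 1. For leaves in the same tree it follows from part 1 of Lemma 3, applied at their lowest common ancestor. So all the counted witnesses are distinct. ∎

**Lemma 8.** *If Invariant 1 holds when LEVEL$(d)$ is called, then it holds on return, and every piece then has maximum degree less than $d$.*

*Proof.* Steps 4 and 5 preserve the invariant by Lemmas 2 and 3. Adding matchings to the pool also preserves it. If the call returns in Step 1, then all degrees are less than $d$ by Definition 2.

Suppose the call returns in Step 3. By part 2 of the invariant, $\kappa$ is less than the old bound. Lowering the bound to $\kappa$ and pruning therefore preserves parts 1 and 2, by Lemma 2. Part 3 holds for the new bound by Lemma 7, since $(j+2)d/2\ge k$.

Before this pruning, every piece had key at least $\kappa$. So each vertex of each piece had fewer than $d$ edges of value less than $\kappa$, and only those edges remain. ∎

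**Lemma 9.** *RANK outputs the $k$ best matchings of $G$.*

*Proof.* Invariant 1 holds after Step 1 of RANK. It is preserved by each level, and by reducing the pool to its $k$ lightest distinct members.

After LEVEL$(2)$, every piece has maximum degree one. Its edges have finite value, so it contains a matching, and hence its edge set is exactly that matching.

By part 1 of the invariant, the pool in Step 4 thus contains every matching of weight less than $\theta$. If $\theta=\infty$, it contains all matchings of $G$. Otherwise it contains at least $k$ matchings of weight at most $\theta$, while every matching outside it has weight at least $\theta$. In both cases the output is correct. ∎

The argument does not require the weights of the matchings to be distinct.

## 6 Complexity of Algorithm RANK

We call the computation of $\phi_G$ the *preprocessing*. It does not depend on $k$, and it supports Lemma 1(b) for $G$. Note that every level has $d\le d_0<2k$.

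**Lemma 10.** *LEVEL$(d)$ executes Step 2 fewer than $2k/d$ times. At any time during this call there are at most $6k/d$ pieces.*

*Proof.* Suppose Step 2 is executed $p\ge1$ times. If $p=1$, then $pd<2k$ because $d<2k$. If $p\ge2$, then the test in Step 3 failed in round $j=p-2$, which again gives $pd<2k$.

Each split adds at most one piece. Summing over the levels $d'\ge d$, the number of pieces is at most
$$1+\sum_{d'\ge d}\frac{2k}{d'}\le 1+\frac{4k}{d}\le\frac{6k}{d}.\qquad∎$$

**Lemma 11.** *After the preprocessing, RANK takes $O(kn^2\log n)$ time and $O(m+kn)$ space.*

*Proof.* First consider the top level when $d_0\ge k$. The test in Step 3 of LEVEL succeeds already for $j=0$, so no split is made. The key and the pruning take $O(m+n)$ time, using linear-time selection. The witnesses take $O(n^2)$ time by Lemma 1(b) for $G$.

In every other level $d$, all pieces have maximum degree less than $2d$. For $d<d_0$ this is Lemma 8. For $d=d_0<k$ it holds because then $d_0\ge n$. So each piece has $O(nd)$ edges.

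A round applies Lemma 1 at most three times: once to $H$ to obtain the witnesses, and once each to $H_1$ and $H_2$. This takes $O(n^2(d+\log n))$ time. That bound also covers the priority queue operations, since $\log k=O(n\log n)$. By Lemma 10, the rounds of the level take
$$O\!\left(kn^2+\frac{kn^2\log n}{d}\right)$$
time in total.

The remaining work of a level is smaller. Computing the initial keys and pruning all pieces take $O(k/d)\cdot O(nd)=O(kn)$ time. The level adds fewer than $2k$ matchings to the pool. If each matching is stored as an array of mates, duplicates can be removed by radix sort in $O(n(k+n))$ time.

There are $O(\log n)$ levels and $\sum_d 1/d\le1$, so the levels take $O(kn^2\log n)$ time. Step 4 of RANK handles $O(k)$ matchings and is within this bound.

Apart from $G$, the pieces occupy $O(k/d)\cdot O(nd)=O(kn)$ space, and so does the pool. ∎

**Proof of Theorem 1, part 2.** The preprocessing takes $O(mn+n^2\log n)$ time by Lemma 1. The result follows from Lemmas 9 and 11. ∎

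**Proof of Theorem 2.** We preprocess $G$, run RANK for $k=2$, and output the first matching. We then work in phases for $k=2,4,8,\dots$. At the start of phase $k$ we hold a sorted list $S$ of $k$ best matchings, of which the first $k/2$ have been output.

During the phase we output the other $k/2$ matchings. Before each of these outputs we perform an equal share of a run of RANK for $2k$, reusing the preprocessing. By Lemma 11, each share takes $O(n^2\log n)$ time.

Let $S'$ be the result of this run. Because of ties, $S'$ need not contain $S$. However, if $|S'|=2k$, then $S'\setminus S$ has at least $k$ members, and no matching outside $S'$ is lighter than any of them. So its $k$ lightest members are $k$ best matchings of $\mathcal M(G)\setminus S$. We append them to $S$, which gives the list for the next phase. They are found by radix sort, and we include this work in the shares.

If a run returns fewer matchings than requested, then it has returned all of them. We then output the remaining ones in order. ∎

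**Proof of Corollary 1.** Only the preprocessing changes. We use two published results.

- A minimum cost assignment with integer costs of absolute value at most $W$ can be found deterministically in $O(n^{2.5}\log(nW))$ time [10].
- All distances in an $n$-vertex digraph with real lengths and no negative cycle can be found deterministically in $O(n^{2.9931})$ time. This is Theorem 1.1 of [1], which builds on work of Alman and Vassilevska Williams.

We find an optimal assignment by the first result and apply the second to its exchange digraph. Equation (1) then gives the profile.

The potentials $p(a)=\min_{a'}\operatorname{dist}(a',a)$ make all arc lengths nonnegative, so witnesses can be found as in Lemma 1(b). Lemma 11 bounds the remaining time. ∎

## 7 Conclusion

We have shown that the $k$ best perfect matchings of a weighted graph can be found with one full sensitivity computation and $O(n^2\log n)$ time per solution. For dense graphs this improves the bound of Chegireddy and Hamacher by a nearly linear factor. The algorithms use two properties of matchings. Every solution contains exactly one edge at each vertex, and the profile of a subgraph is cheaper to compute when the subgraph is sparse.

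Two questions remain. The first is whether the cost per solution can be made subquadratic. This would also give an improvement for graphs with $O(n)$ edges. The second is whether the method extends to the $k$ best integer flows. A flow may use several arcs at one vertex, so Lemma 3 would need a replacement.

## Appendix A: Profiles in General Graphs

We complete the proof of Lemma 1. In this appendix a matching need not be perfect.

**Removing loops.** Form a graph $H^*$ from two copies of $H$ without its loops. The first copy keeps its weights, and all edges of the second copy have weight zero. For each loop at $v$, join the two copies of $v$ by an edge with the weight of the loop.

A perfect matching of $H^*$ restricts, on the first copy and the joining edges, to a perfect matching of $H$ of the same weight. Conversely, each perfect matching of $H$ extends to $H^*$ by repeating its non-loop edges in the second copy. So values and witnesses for $H$ can be read from those for $H^*$, and we may assume that $H$ has no loops.

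**Edmonds' search.** We use the following standard facts about Edmonds' weighted matching algorithm [5], in Gabow's implementation [9]. We state them for minimization.

The algorithm maintains a *structured matching*. This consists of a matching $N$, a laminar family of blossoms, and dual variables $y(a)$ for vertices and $z(B)\ge0$ for blossoms. Each blossom $B$ has odd size and contains $(|B|-1)/2$ edges of $N$. Every edge $ab$ satisfies
$$w(ab)\ge y(a)+y(b)-\sum_{B\ni a,b}z(B).\tag{2}$$
An edge is *tight* if equality holds. The edges of $N$ and the edges that form the blossoms are tight.

One search from a structured matching takes $O(m'+n\log n)$ time and linear space. With $O(n)$ searches, the algorithm finds a structured perfect matching or reports that there is no perfect matching.

If exactly one vertex $r$ is unmatched, a search cannot augment. It keeps $N$, changes the blossoms and duals, and stops when no further step is possible. At that point some vertices are labelled *outer* and some *inner*, and the following hold.

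- **(E1)** For each outer vertex $u$, an even alternating path of tight edges from $r$ to $u$ can be found in $O(n)$ time. Exchanging along it gives a matching $N_u$ that misses only $u$ and has $(|B|-1)/2$ edges inside every blossom $B$.
- **(E2)** If $I$ is the set of inner vertices, then the outer vertices form $|I|+1$ odd components of the graph obtained by deleting $I$.

The next lemma is a known consequence of duality. We include its proof.

**Lemma 12.** *At the end of such a search, a matching that misses only $u$ exists if and only if $u$ is outer. In that case $N_u$ is a lightest such matching, and $w(N_u)=w(N)+y(r)-y(u)$.*

*Proof.* Suppose $u$ is not outer. A matching that misses only $u$ would have to match a vertex from each of the $|I|+1$ odd components of (E2) into $I$. This is impossible.

Now suppose $u$ is outer, and let $Z=\sum_B z(B)(|B|-1)/2$. Let $N'$ be any matching that misses only $u$. It has at most $(|B|-1)/2$ edges inside each blossom $B$, so summing (2) over its edges gives
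$$w(N')\ge\sum_{a\ne u}y(a)-Z.$$
By (E1), equality holds for $N_u$. In the same way, $w(N)=\sum_{a\ne r}y(a)-Z$. Subtracting the two equalities gives the formula. ∎

**Proof of Lemma 1 for general graphs.** Compute and store a structured perfect matching $N$ of $H$. If there is none, all values are infinite.

To process a vertex $v$, take a copy of this structure. Add a new vertex $r$, joined only to $v$ by an edge of weight zero, and set $y(r)=-y(v)$. The result is a structured matching whose only unmatched vertex is $r$. Run one search from it.

Let $u$ be a neighbour of $v$ in $H$. A matching of the enlarged graph that misses only $u$ must contain $rv$. Replacing $rv$ by $vu$ gives a perfect matching of $H$ that contains $vu$, and this correspondence is a bijection. By Lemma 12,
$$\phi_H(vu)=w(vu)+w(N)+y(r)-y(u)$$
if $u$ is outer, and $\phi_H(vu)=\infty$ otherwise. In the first case, $N_u$ yields a witness in $O(n)$ time.

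One search for each vertex gives part (a). One search and at most $n$ witness extractions give part (b). ∎
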